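# Finite-time stabilization of a chain of $N$ interconnected $n+m$ hyperbolic PDE systems by output minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that a chain of $N$ linear heterodirectional hyperbolic systems, actuated at one end and measured at the other, can be stabilized in finite time by state feedback and by output feedback. Auriol obtained this result by combining backstepping transformations, tracking controllers and predictors. Our proof does not transform the system. Solving the equations in the space variable shows that a boundary output can be assigned freely after one crossing of the chain. The trajectory whose output is smallest in $L^2$ therefore comes to rest in finite time, and Bellman's principle shows that a feedback generates it. The rank conditions are the original ones. The state feedback is static, and its settling time is one round trip of the slowest waves.

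## I. Introduction

Drill strings, pipelines, canals and freeways often consist of several segments placed end to end, each governed by hyperbolic balance laws [2]. When the only actuator sits at one end of such a **chain**, it must reach the distant segments through all the others. Meanwhile, in-domain couplings and reflections at the junctions may make the network unstable.

Backstepping has been the main tool for this problem. For a single $n+m$ system, it gives stabilization in one round trip of the slowest waves [3], [4]. Chains of scalar subsystems were treated in [5], [6], and two non-scalar subsystems in [7]. The general case was settled by Auriol [1]. If every junction matrix has full row rank, a causal state feedback makes the chain exponentially stable and brings it to rest in finite time [1, Theorem 1]. If these matrices are invertible, an output feedback is also available [1, Section IV].

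The proof in [1] solves two families of kernel equations per subsystem to build a Volterra transformation with an additional delayed term. It then establishes tracking, input-to-state stability and prediction properties of the target system, and assembles them recursively. A second recursion gives the observer. More general networks have since been handled in [8], through backstepping, integral difference equations and a corona problem, but the conclusion there is exponential rather than finite-time stability. The flatness-based multi-input design of [9] also starts from a Volterra transformation. We know of no other proof of the finite-time result of [1].

In this paper, we prove both results of [1] by choosing the input that **minimizes the $L^2$ norm of the output**, with no penalty on the input. The proof needs one Gronwall estimate, one orthogonal projection and the basic facts about semigroups. As in [1], we construct a causal, linear, time-invariant law whose closed loop is well-posed, exponentially stable and at rest after a finite time. Our gain differs from the recursive one of [1], which we do not analyze. We also obtain somewhat more: the state feedback is static, the settling time is explicit, velocities may coincide, and the couplings need only be bounded.

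Several ingredients are borrowed.

- Exchanging time and space is a classical device for open-loop control, used by Li and Rao [10] (see the survey [11]) and in nodal profile control [12].
- For finite-dimensional discrete-time systems, deadbeat control is known to be a special case of linear-quadratic control; see Kučera [13]. This is the closest antecedent of our argument.
- Quadratic costs have been used to design boundary feedbacks for waves [14], [15], and optimal control has been used for finite-time stabilization of ordinary differential equations [16].
- It is standard that optimal trajectories form a semigroup [17], and that a boundary feedback can be represented through a resolvent [18].
- Reconstructing a delayed state and propagating it forward follows [1], [19].

Our contribution is the observation that, for the chain, these ideas together replace the whole recursive construction.

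Section II describes the system. Section III treats state feedback and Section IV output feedback. Section V works out an example, and Section VI concludes. The classical open-loop well-posedness result is proved in the Appendix.

### A. Notations

We write $L^2(I)$ and $H^1(I)$ for the usual spaces of vector-valued functions, and $L^2_{\rm loc}(I)$ for functions that are square integrable on compact subsets of $I$. The state space is $\mathcal H=\prod_{i=1}^N L^2([0,1],\mathbb R^{n_i+m_i})$, with norm $\|\cdot\|$. The letter $C$ denotes constants that depend only on the plant and on the lengths of the time intervals involved.

## II. Problem under consideration

### A. Interconnection with a chain structure

The state of subsystem $i\in\{1,\dots,N\}$ is $z_i=(u_i,v_i)$, with $u_i\in\mathbb R^{n_i}$ and $v_i\in\mathbb R^{m_i}$. For $x\in[0,1]$, it satisfies

$$\partial_t z_i+\Lambda_i\partial_x z_i=\Sigma_i(x)z_i. \tag{1}$$

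Here $\Sigma_i$ is a bounded measurable matrix function, and
$$\Lambda_i=\operatorname{diag}(\lambda_i^1,\dots,\lambda_i^{n_i},-\mu_i^1,\dots,-\mu_i^{m_i})$$
is constant, with $0<\lambda_i^1\le\dots\le\lambda_i^{n_i}$ and $0<\mu_i^1\le\dots\le\mu_i^{m_i}$. The boundary conditions are

$$u_i(t,0)=Q_{i,i}v_i(t,0)+Q_{i,i-1}u_{i-1}(t,1),\qquad 2\le i\le N, \tag{2}$$

$$v_i(t,1)=R_{i,i}u_i(t,1)+R_{i,i+1}v_{i+1}(t,0),\qquad 1\le i\le N, \tag{3}$$

$$u_1(t,0)=Q_{1,1}v_1(t,0)+U(t). \tag{4}$$

All these matrices are constant, and the last term of (3) is absent for $i=N$. The input is $U(t)\in\mathbb R^{n_1}$ and the measurement is $y(t)=u_N(t,1)$. We set $z=(z_1,\dots,z_N)$ and

$$a=\sum_{i=1}^N\frac1{\lambda_i^1},\qquad b=\sum_{i=1}^N\frac1{\mu_i^1},\qquad \tau=a+b. \tag{5}$$

A **trajectory** on a closed time interval $I$ is a function $z\in C(I;\mathcal H)\cap C([0,1];L^2_{\rm loc}(I))$ that satisfies (2)–(3) for almost every $t$ and satisfies (1) in the sense of distributions, or equivalently along almost every characteristic. Its input is defined by (4). Trajectories can be added, shifted in time, and concatenated at a time where their states agree.

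Every $z^0\in\mathcal H$ and $U\in L^2_{\rm loc}([0,\infty))$ determine a unique trajectory with $z(0)=z^0$, and for every $T>0$,

$$\sup_{t\le T}\|z(t)\|+\sup_{x\in[0,1]}\|z(\cdot,x)\|_{L^2(0,T)}\le C\big(\|z^0\|+\|U\|_{L^2(0,T)}\big). \tag{6}$$

This is Lemma 1 in the Appendix.

### B. Structural assumptions

We use the two rank conditions of [1]. The first is in force throughout.

**Assumption 1.** For $2\le i\le N$, the matrix $Q_{i,i-1}$ has rank $n_i$.

The second is needed only for output feedback.

**Assumption 2.** For $2\le i\le N$, the matrix $Q_{i,i-1}$ has rank $n_{i-1}$.

In [1], the open loop without in-domain couplings is also assumed stable, with delay-robustness in view. We do not need this hypothesis.

For $i<N$, Assumption 1 lets us choose a matrix $W_i$ with $n_i-n_{i+1}$ rows such that $\binom{Q_{i+1,i}}{W_i}$ is invertible. Let $W_N=\mathrm{Id}$. We call **output** of a trajectory the signal

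$$\eta=(\eta_1,\dots,\eta_N)\in\mathbb R^{n_1},\qquad \eta_i(t)=W_iu_i(t,1). \tag{7}$$

If Assumption 2 also holds, the matrices $W_1,\dots,W_{N-1}$ are empty and $\eta=y$.

Equations (2) and (7) determine $u_i(t,1)$ from $z_{i+1}(t,0)$ and $\eta_i(t)$. Equation (3) then determines $v_i(t,1)$. Hence (2), (3) and (7) are together equivalent to

$$z_i(t,1)=A_iz_{i+1}(t,0)+B_i\eta_i(t),\qquad 1\le i\le N, \tag{8}$$

for some constant matrices $A_i$ and $B_i$, the first term being absent for $i=N$.

### C. Toward an optimal design

The argument has four steps.

1. Solving (1) and (8) from right to left, we recover the trajectory from its output.
2. The output is unconstrained after time $a$. The output of least norm therefore vanishes after time $a$, and the state vanishes after time $\tau$.
3. The tail of an optimal trajectory is optimal, so the optimal input is a state feedback.
4. When $\eta=y$, the first step also provides an exact observer.

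## III. State-feedback controller

### A. Parametrization by the output

**Property 1.** *Every $\eta\in L^2_{\rm loc}(\mathbb R)$ is the output of exactly one trajectory on $\mathbb R$, denoted $\mathcal M\eta$. Moreover, for $t_0\le t_1$, every trajectory on $[t_0-b,t_1+a]$ satisfies*

$$\|z(t_0)\|+\|U\|_{L^2(t_0,t_1)}\le C\|\eta\|_{L^2(t_0-b,\,t_1+a)}. \tag{9}$$

*Proof.* Consider one subsystem and drop its index. Let $E(s)$ act on functions of time by $(E(s)f)^k(t)=f^k(t+s/\Lambda_{kk})$. Integration along the characteristics shows that (1) is equivalent to the following Volterra equation in $x$:

$$z(\cdot,x)=E(1-x)z(\cdot,1)-\int_x^1E(\xi-x)\Lambda^{-1}\Sigma(\xi)z(\cdot,\xi)\,d\xi. \tag{10}$$

Given $s_0\le s_1$, let $I(x)=[s_0-x/\mu^1,\ s_1+x/\lambda^1]$. Since $-1/\mu^1\le1/\Lambda_{kk}\le1/\lambda^1$, the operator $E(\xi-x)$ has norm at most one from $L^2(I(\xi))$ to $L^2(I(x))$ for $\xi\ge x$.

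Let $c=\|\Lambda^{-1}\Sigma\|_{L^\infty}$. The $p$-th term of the Picard series of (10) is bounded in $L^2(I(x))$ by $\frac{c^p}{p!}\|z(\cdot,1)\|_{L^2(I(1))}$. Thus (10) has a solution in $C([0,1];L^2_{\rm loc}(\mathbb R))$ for every prescribed $z(\cdot,1)\in L^2_{\rm loc}(\mathbb R)$. By Gronwall's inequality, any solution on the region $\{t\in I(x)\}$ satisfies

$$\|z(\cdot,x)\|_{L^2(I(x))}\le e^c\|z(\cdot,1)\|_{L^2(I(1))}. \tag{11}$$

Now fix $t\in[s_0,s_1]$ and take the $L^2$ norm of (10) with respect to $x$. Minkowski's inequality and (11) give
$$\|z(t,\cdot)\|_{L^2(0,1)}\le C\|z(\cdot,1)\|_{L^2(I(1))}.$$
Applied to the difference between $z$ and a small time shift of $z$, this bound also shows that $t\mapsto z(t,\cdot)$ is continuous.

We return to the chain. Given $\eta$, equation (8) gives $z_N(\cdot,1)$, and (10) gives $z_N$. Then (8) gives $z_{N-1}(\cdot,1)$, and so on down to $z_1$. This proves existence.

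For (9), apply the two bounds above with $I_1(0)=[t_0,t_1]$ and $I_{i+1}(0)=I_i(1)$, and link them by (8). The intervals increase up to $I_N(1)=[t_0-b,t_1+a]$, and $U$ is given by (4). Uniqueness follows from (9). ∎

### B. Output minimization

Extend $\theta\in L^2(0,a)$ by zero and set $\Gamma\theta=(\mathcal M\theta)(0)\in\mathcal H$. The operator $\Gamma$ is bounded by (9), so its kernel is closed. Let $P$ be the orthogonal projection of $L^2(0,a)$ onto $(\ker\Gamma)^\perp$.

**Property 2.** *Among the trajectories on $[0,\infty)$ that start from $z^0\in\mathcal H$, exactly one minimizes $\int_0^\infty|\eta|^2dt$. This trajectory $z^*$ and its input $U^*$ depend linearly on $z^0$, vanish for $t\ge\tau$, and satisfy*

$$\sup_{t\ge0}\|z^*(t)\|+\|U^*\|_{L^2(0,\infty)}\le C\|z^0\|. \tag{12}$$

*Proof.* Let $\theta\in L^2_{\rm loc}([0,\infty))$, extended by zero to negative times. By (9), $(\mathcal M\theta)(0)=\Gamma(\theta|_{(0,a)})$. If this state is zero, then $\mathcal M\theta$ is a trajectory starting from zero with output $\theta$. Conversely, a trajectory starting from zero with output $\theta$ extends by zero to a trajectory on $\mathbb R$, so it equals $\mathcal M\theta$.

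Let $z^{\rm f}$ be the trajectory from $z^0$ with $U=0$, and let $\eta^{\rm f}$ be its output. By linearity, the trajectories from $z^0$ are exactly
$$z^{\rm f}+\mathcal M(\eta-\eta^{\rm f}),\qquad\text{where }(\eta-\eta^{\rm f})|_{(0,a)}\in\ker\Gamma .$$
This condition imposes nothing on $\eta$ after time $a$. The unique minimizer is therefore

$$z^*=z^{\rm f}+\mathcal M(\eta^*-\eta^{\rm f}),\qquad \eta^*=\begin{cases}P(\eta^{\rm f}|_{(0,a)})&\text{on }(0,a),\\ 0&\text{on }(a,\infty).\end{cases} \tag{13}$$

It is linear in $z^0$. Applying (9) to $z^*$ with $t_0\ge a+b$ shows that $z^*$ and $U^*$ vanish after time $\tau$. On $[0,\tau]$, the bound (12) follows from (13), (9) and (6) with $T=\tau+a$. ∎

### C. Time consistency

We define bounded linear operators by $S(t)z^0=z^*(t)$ and $\mathcal Uz^0=U^*$.

**Property 3.** *The family $S$ is a strongly continuous semigroup on $\mathcal H$, and for every $t\ge0$,*

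$$(\mathcal Uz^0)(t+\cdot)=\mathcal U\,S(t)z^0. \tag{14}$$

*Proof.* The part of $z^*$ after time $t$ is optimal for the initial state $z^*(t)$. Otherwise, replacing it by the optimal trajectory from $z^*(t)$ would lower the total cost, which is finite. Uniqueness of the minimizer gives $S(t+s)=S(s)S(t)$ and (14). Strong continuity holds because trajectories are continuous in $\mathcal H$. ∎

### D. State-feedback stabilization

Let $\mathcal D$ be the space of states $f=(f_i)_i$, with $f_i=(u_i,v_i)\in H^1(0,1)$, that satisfy (2)–(3). For $f\in\mathcal D$, set
$$(\mathcal Af)_i=-\Lambda_if_i'+\Sigma_if_i,\qquad \mathcal Bf=u_1(0)-Q_{1,1}v_1(0).$$
Take any trajectory, multiply (1)–(4) by a function $\varphi\in C^1([s,t])$, and integrate in time. This shows that $Z=\int_s^t\varphi z$ satisfies

$$Z\in\mathcal D,\qquad \mathcal AZ=\big[\varphi z\big]_s^t-\int_s^t\varphi'z,\qquad \mathcal BZ=\int_s^t\varphi U. \tag{15}$$

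Fix a real number $\gamma$ that is not an open-loop eigenvalue. This means that $f\in\mathcal D$, $\mathcal Af=\gamma f$ and $\mathcal Bf=0$ imply $f=0$. Every large $\gamma$ qualifies, since $e^{\gamma t}f$ would be a trajectory with zero input, and (6) limits its growth. Our feedback gain is

$$\mathcal Ff=\int_0^\tau e^{-\gamma s}\,\big(\mathcal U(\gamma f-\mathcal Af)\big)(s)\,ds. \tag{16}$$

By (12), it is a bounded linear map from $\mathcal D$, with the $H^1$ norm, to $\mathbb R^{n_1}$. The control law is

$$U(t)=\mathcal Fz(t). \tag{17}$$

For trajectories that are only $L^2$ in space, (17) means that $\int_s^tU=\mathcal F\int_s^tz$ for all $s<t$, which makes sense by (15). For trajectories that are continuous in $H^1$, this is the pointwise identity.

**Theorem 1.** *Suppose that Assumption 1 holds. For every $z^0\in\mathcal H$, the closed loop (1)–(4), (17) has exactly one trajectory with $z(0)=z^0$, and it has the following properties.*

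1. *The state and the input vanish for $t\ge\tau$. There is a constant $C$ such that $\|z(t)\|\le Ce^{\omega(\tau-t)}\|z^0\|$ for all $\omega>0$ and $t\ge0$.*
2. *If $z^0\in\mathcal D$ satisfies the compatibility condition $\mathcal Bz^0=\mathcal Fz^0$, then $z\in C([0,\infty);H^1)\cap C^1([0,\infty);\mathcal H)$.*
3. *For any times $0=t_0<t_1<\cdots$ tending to infinity, the same trajectory is produced by the strictly causal law*

$$U(t)=\big(\mathcal Uz(t_k)\big)(t-t_k),\qquad t_k<t<t_{k+1}. \tag{18}$$

*Proof.* Let $\mathcal A_c$ be the generator of $S$. We claim that $\mathcal A_c$ is the restriction of $\mathcal A$ to $\{f\in\mathcal D:\mathcal Bf=\mathcal Ff\}$.

Since $S$ vanishes after time $\tau$, the operator $\gamma-\mathcal A_c$ is invertible, and its inverse maps $g\in\mathcal H$ to $\tilde g=\int_0^\tau e^{-\gamma s}S(s)g\,ds$ [20, Theorem II.1.10]. Applying (15) to the trajectory $S(\cdot)g$ with $\varphi(s)=e^{-\gamma s}$, we obtain
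$$\tilde g\in\mathcal D,\qquad(\gamma-\mathcal A)\tilde g=g,\qquad \mathcal B\tilde g=\int_0^\tau e^{-\gamma s}(\mathcal Ug)(s)\,ds=\mathcal F\tilde g .$$
Thus every element of $D(\mathcal A_c)$ lies in $\mathcal D$ and satisfies $\mathcal Bf=\mathcal Ff$, and $\mathcal A_c$ agrees with $\mathcal A$ there.

Conversely, let $f\in\mathcal D$ satisfy $\mathcal Bf=\mathcal Ff$. Set $g=(\gamma-\mathcal A)f$ and $h=f-\tilde g$. Then $(\gamma-\mathcal A)h=0$, so (16) gives $\mathcal Bh=\mathcal Fh=0$. By the choice of $\gamma$, we get $h=0$, hence $f\in D(\mathcal A_c)$. The claim is proved.

By the claim and (15) with $\varphi=1$, a trajectory from $z^0$ obeys (17) if and only if
$$\int_0^tz\in D(\mathcal A_c)\quad\text{and}\quad\mathcal A_c\int_0^tz=z(t)-z^0\qquad\text{for all }t\ge0.$$
For the generator of any strongly continuous semigroup, this problem has exactly one continuous solution, namely $S(t)z^0$. That solution is $C^1$ and takes values in $D(\mathcal A_c)$ when $z^0\in D(\mathcal A_c)$ [20, Propositions II.6.2 and II.6.4].

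This proves existence and uniqueness. It also proves item 2, since the graph norm of $\mathcal A$ is equivalent to the $H^1$ norm. Item 1 is Property 2, and item 3 follows from (14) by induction on $k$. ∎

**Remark 1.** The proofs allow $m_i=0$, with $1/\mu_i^1$ read as zero. A known input delay $h>0$ is therefore covered by placing $n_1$ transport equations of velocity $1/h$ at the head of the chain. The settling time becomes $\tau+h$.

### E. A remark on implementation

Formula (13) computes $\mathcal U$ from one open-loop simulation, one projection and the Picard series of (10). The projection is a linear least-squares problem on $(0,a)$: it is the strong limit of $(\Gamma^*\Gamma+\varepsilon)^{-1}\Gamma^*\Gamma$ as $\varepsilon\to0^+$. Replacing $P$ by the identity would still steer the state to zero. The projection is what guarantees (14), and so turns this open-loop input into a static feedback.

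Since $\mathcal F$ is only required to be bounded on $H^1$, the right-hand side of (17) may involve boundary values, including $u_1(t,0)$. Theorem 1 shows that the resulting boundary condition is well-posed, and (18) solves it explicitly. That form computes the input from an earlier state through an operator bounded on $\mathcal H$, with no derivative and no algebraic loop. The closed loop depends neither on $\gamma$ nor on the times $t_k$.

## IV. State estimation and output-feedback stabilization

We now suppose that Assumptions 1 and 2 hold, so that $\eta=y$.

### A. Estimation of the state

For $t\ge\tau$, let $y_t$ equal $y$ on $[t-\tau,t]$ and zero elsewhere. Start the plant at time $t-a$ from the state $(\mathcal My_t)(t-a)$, and apply the recorded input on $[t-a,t]$. Let $\hat z(t)$ be the state reached at time $t$. By (6) and (9), $\hat z(t)$ is a fixed bounded linear function of the records of $y$ and $U$ over the last $\tau$ units of time.

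**Property 4.** *Every trajectory on $[0,\infty)$, whatever its input, satisfies $\hat z(t)=z(t)$ for all $t\ge\tau$.*

*Proof.* The trajectory $z-\mathcal My_t$ has zero output on $[t-\tau,t]$. By (9) with $t_0=t_1=t-a$, it vanishes at time $t-a$. Hence the estimator starts from the true state $z(t-a)$ and uses the true input. By (6), it reaches $z(t)$. ∎

### B. Stabilizing output-feedback controller

As in [1], the controller is switched on once enough data have been recorded. We apply any square-integrable input on $[0,\tau]$, for instance zero, and then

$$U(t)=\mathcal F\hat z(t),\qquad t>\tau, \tag{19}$$

understood in the same sense as (17).

**Theorem 2.** *Suppose that Assumptions 1 and 2 hold. For every $z^0\in\mathcal H$ and every start-up input, the closed loop (1)–(4), (19) has exactly one trajectory. Its state and input vanish for $t\ge2\tau$, and for all $\omega>0$ and $t\ge0$,*
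$$\|z(t)\|\le Ce^{\omega(2\tau-t)}\big(\|z^0\|+\|U\|_{L^2(0,\tau)}\big).$$
*The same trajectory is produced by (18) with $t_0=\tau$ and $\hat z(t_k)$ in place of $z(t_k)$.*

*Proof.* On $[0,\tau]$, the trajectory is determined by the start-up input and is bounded by (6). By Property 4, a continuation obeys (19) if and only if it obeys (17). Theorem 1, applied from the state $z(\tau)$, gives all the assertions. ∎

Under Assumption 1 alone, the same proof applies when $\eta$ is measured instead of $y$.

## V. An example

Take $N=2$, $n_i=m_i=1$, unit velocities, $\Sigma_i=0$ and $Q_{2,1}=1$. Then $a=b=2$. The input cannot affect $y$ before time $2$, so $\ker\Gamma=\{0\}$ and $P=\mathrm{Id}$. The optimal input is the one that makes $y(t+2)=0$ for $t>0$. Following the characteristics, we find
$$y(t+2)=u_1(t,0)+Q_{2,2}v_2(t,1)=U(t)+Q_{1,1}v_1(t,0)+Q_{2,2}R_{2,2}u_2(t,1).$$
The closed loop of Theorem 1 is therefore that of the static law
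$$U(t)=-Q_{1,1}v_1(t,0)-Q_{2,2}R_{2,2}u_2(t,1).$$
This law cancels the reflection at the actuated end and, one time unit in advance, the reflection at the junction.

## VI. Conclusion and perspectives

We have recovered the finite-time stabilization results of [1] from one estimate for the equations solved in the space variable and one least-squares problem. The number of subsystems and the multiplicity of their velocities play no role beyond Property 1. The settling time is $\tau$ with state feedback and $2\tau$ with output feedback.

We have not studied robustness to unmodeled delays, which [1] also leaves open, nor the numerical approximation of the projection. Another natural question is whether the gain $\mathcal F$ can always be written with point values and bounded integral kernels, as in the example.

## Appendix: Technical lemma

The following result is classical (see [2], [11]). We include a proof for completeness.

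**Lemma 1.** *For every $z^0\in\mathcal H$ and $U\in L^2_{\rm loc}([0,\infty))$, there is a unique trajectory on $[0,\infty)$ with initial state $z^0$ and input $U$. It satisfies (6).*

*Proof.* Fix $T>0$. Consider a scalar equation $\partial_tq+\nu\partial_xq=f$ with $\nu>0$, the case $\nu<0$ being symmetric. For an initial value, a source $f$ and an inflow $g=q(\cdot,0)$ in $L^2$, the method of characteristics gives a unique solution. It belongs to $C([0,T];L^2(0,1))\cap C([0,1];L^2(0,T))$ and depends continuously on these data.

If the initial value is zero and $f,g$ are extended by zero to negative times, this solution is
$$q(t,x)=g\Big(t-\frac x\nu\Big)+\frac1\nu\int_0^xf\Big(t-\frac{x-\xi}{\nu},\xi\Big)\,d\xi .$$
Let $|\cdot|_\sigma$ denote the $L^2$ norm after multiplication by $e^{-\sigma t}$. The Cauchy–Schwarz inequality gives
$$|q(\cdot,x)|_\sigma\le e^{-\sigma x/\nu}|g|_\sigma+(2\sigma\nu)^{-1/2}|f|_\sigma .$$
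Hence $|q|_\sigma+|q(\cdot,1)|_\sigma\le C\sigma^{-1/2}(|f|_\sigma+|g|_\sigma)$, with $C$ independent of $\sigma$.

In (1)–(4), the sources are bounded linear functions of $z$, and the inflows are linear functions of the outflows and of $U$. Given a pair (state, outflows) in $L^2$, solving the scalar equations with the corresponding sources and inflows, and with initial state $z^0$, produces a new pair. By the last estimate, this affine map is a contraction for large $\sigma$. Its unique fixed point is the required trajectory on $[0,T]$, and the scalar estimates give (6). ∎
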